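\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsmath,microtype,tikz}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\dalt}{dalt}

\newcommand{\xp}[1]{%
\draw (0,#1)--++(1,1);
\draw (1,#1)--++(-.35,.35);
\draw (0,#1)++(0,1)--++(.35,-.35);}

\title[Bigons and dealternation]{Bigons and dealternation number of positive braid links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Baader, Feller, Lewark, and Zentner's upper bound for the dealternation number of positive braid links, with a better constant. It consists in counting the bigons of a single braid word, chosen to maximise the sum of the indices of its letters.
\end{abstract}

\maketitle

\section{Introduction}

A closed positive braid diagram becomes alternating if we invert all generators $\sigma_i$ of even index, and also if we invert all those of odd index. One of these two operations affects at most half of the crossings. Baader, Feller, Lewark, and Zentner showed that one can save a further fraction of the crossings, depending only on the number of strands. Write $c(L)$ for the crossing number of a link $L$, and $\dalt(L)$ for its dealternation number, that is, the least $d$ such that $L$ has a diagram which $d$ crossing changes make alternating. Their main result \cite[Theorem~1]{BFLZ} states that
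\begin{equation}\label{eq:old}
\frac{\dalt(L)}{c(L)} \leq \frac{1}{2}-\frac{1}{2(n^2-n+1)}
\end{equation}
whenever a non-trivial link $L$ of braid index $n$ is the closure of a positive $n$--braid. In this note we give a simpler proof, which also more than doubles the saving.

\begin{theorem}\label{main}
If a link $L$ of braid index $n\geq 2$ is the closure of a positive $n$--braid, then
\[
\dalt(L) \leq \left(\frac{1}{2}-\frac{1}{n(n-1)}\right)c(L).
\]
\end{theorem}

This implies \eqref{eq:old}, since $n(n-1)<2(n^2-n+1)$. The constant in any such bound has to approach one-half as $n$ grows \cite[Proposition~2]{BFLZ}. We do not claim that ours is optimal for fixed $n$: the best constants for $n=3$ and $n=4$ are $\frac14$ and $\frac13$, respectively (see \cite{AK} and \cite[Proposition~3]{BFLZ}).

As in \cite{BFLZ}, two standard estimates reduce the problem to finding a positive braid diagram with many bigons. The proof in \cite{BFLZ} constructs one by cutting the braid into blocks, finding two strands that cross twice in each block, and clearing an innermost bigon by an isotopy. It then has to account for the leftover block, and it treats braids shorter than one block by a separate argument involving a Markov move. We replace all of these steps by one inequality. If a positive word for $L$ has maximal index sum, contains $a_i$ letters $\sigma_i$, and has $b$ bigons, then
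\[
a_i-a_{i-1}\leq b \qquad\text{for all } i.
\]
Its length is therefore at most $b+2b+\dots+(n-1)b$.

The tools behind this inequality are well known. Words with extremal index sum have been used by Stoimenow \cite[Section~5]{S} and Liechti \cite[Section~3]{L}. The induction in Lemma~\ref{lem:gap} is the usual way of finding one square of a generator in a positive braid; see Kaplan, Krcatovich, and O'Brien \cite[Lemma~1]{KKO}, who trace it to Franks and Williams \cite[Lemma~2.1]{FW} and to Rudolph. Our observation is that, in an extremal word, it finds $a_i-a_{i-1}$ bigons at once.

The two standard estimates are recalled, with proofs, in the next section. The only results we use without proof are the classical theorems of Bennequin and Yamada stated there. Theorem~\ref{main} is proved in Section~\ref{sec:bigons}.

\section{Crossing number and twist regions of positive braids}\label{sec:twist}

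Fix an oriented link $L$ as in Theorem~\ref{main}. By a \emph{word for $L$} we mean a positive word in $\sigma_1,\dots,\sigma_{n-1}$ whose closure is $L$.

Every word for $L$ has length $c(L)$; we recall the argument from \cite[Section~2]{BFLZ}. Let $\ell$ be the length of the word. By Bennequin's inequality~\cite{B}, every Seifert surface of $L$ has Euler characteristic at most $n-\ell$. By Yamada's theorem~\cite{Y}, the number $s$ of Seifert circles in any diagram of $L$ is at least the braid index $n$. Applying Seifert's algorithm to a diagram with $c(L)$ crossings, we obtain
\[
n-c(L)\leq s-c(L)\leq n-\ell,
\]
and hence $\ell=c(L)$. In particular, there are only finitely many words for $L$. Moreover, no generator occurs exactly once in such a word, since it would give a nugatory crossing in a minimal diagram.

Given a word for $L$, write its letters around a circle, and let $a_i$ be the number of letters $\sigma_i$. By convention, $\sigma_0$ and $\sigma_n$ never occur. An \emph{$i$--gap} is an open arc of the circle between one letter $\sigma_i$ and the next letter $\sigma_i$. There are $a_i$ such gaps, they are pairwise disjoint, and each has two distinct end letters. An $i$--gap is a \emph{bigon} if it contains neither $\sigma_{i-1}$ nor $\sigma_{i+1}$; it then corresponds to a two-sided region of the closed braid diagram.

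The second estimate is Abe and Kishimoto's bound \cite[Lemma~2.1]{AK}, expressed in terms of bigons.

\begin{lemma}\label{lem:twist}
If a word for $L$ has $b$ bigons, then $\dalt(L)\leq\frac12(c(L)-b)$.
\end{lemma}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=.62,line width=.7pt,line cap=round]
\begin{scope}
\xp{0}\xp{1}\xp{2}
\draw (0,0)--(0,-1.2) (1,0)--(1,-1.2);
\node at (.5,-1.9) {$\sigma_i^{3}$};
\end{scope}
\node at (2.3,1) {$\simeq$};
\begin{scope}[shift={(4.3,0)}]
\xp{0}\xp{1}
\draw (1,2)--(0,3);
\draw[rounded corners=3pt]
 (0,2)--(-.35,2.35)--(-.8,2)--(-.8,-.6)--(1.8,-.6)--(1.8,2.2)--(1,3);
\draw (0,0)--(0,-.4) (0,-.8)--(0,-1.2);
\draw (1,0)--(1,-.4) (1,-.8)--(1,-1.2);
\draw[gray,thin] (1,-.6) circle (.42);
\end{scope}
\node at (7.4,1) {$\longrightarrow$};
\begin{scope}[shift={(9.5,0)}]
\xp{0}\xp{1}
\draw (1,2)--(0,3);
\draw[rounded corners=3pt] (0,2)--(-.35,2.35)--(-.8,2)--(-.8,-.6)--(.8,-.6);
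\draw[rounded corners=3pt] (1.2,-.6)--(1.8,-.6)--(1.8,2.2)--(1,3);
\draw (0,0)--(0,-.4) (0,-.8)--(0,-1.2);
\draw (1,0)--(1,-1.2);
\end{scope}
\begin{scope}[shift={(15.5,0)},xscale=-1]
\xp{0}\xp{1}\xp{2}
\draw (0,0)--(0,-1.2) (1,0)--(1,-1.2);
\node at (.5,-1.9) {$\sigma_i^{-3}$};
\end{scope}
\end{tikzpicture}
\caption{An isotopy and one crossing change turn $\sigma_i^k$ into an alternating tangle whose ends behave like those of $\sigma_i^{-k}$.}
\label{fig:twist}
\end{figure}

\begin{proof}
Inverting all generators whose index has a given parity makes the diagram alternating. Let $b_i$ be the number of $i$--gaps that are bigons. We show that $a_i-b_i$ crossing changes can take the place of inverting all the letters $\sigma_i$. The costs for the two parities then add up to $c(L)-b$, and the lemma follows.

If $b_i=a_i$, the crossings $\sigma_i$, if there are any, form a separate alternating component of the diagram, which we leave alone. Otherwise the bigons join them into $a_i-b_i$ twist regions, each a tangle of the form $\sigma_i^k$. If $k=1$, change the crossing. If $k\geq2$, reroute the overpass of the top crossing so that it passes over the two bottom ends instead, and change the new crossing circled in Figure~\ref{fig:twist}. The resulting tangle is alternating, and each of its four ends begins with an overcrossing exactly if the same end of $\sigma_i^{-k}$ does. It can therefore replace $\sigma_i^{-k}$ in an alternating diagram.
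\end{proof}

\section{Index sum and bigons of positive braids}\label{sec:bigons}

The \emph{index sum} of a word is $\sum_i i\,a_i$. Among the finitely many words for $L$, choose one with maximal index sum.

\begin{lemma}\label{lem:gap}
In this word, every $i$--gap without a letter $\sigma_{i-1}$ contains a bigon as a subarc.
\end{lemma}

\begin{proof}
We use downward induction on $i$. If the gap contains no $\sigma_{i+1}$, as is always the case for $i=n-1$, then it is itself a bigon. If it contains two or more letters $\sigma_{i+1}$, then it contains an $(i+1)$--gap without a letter $\sigma_i$, and the induction hypothesis applies. Finally, it cannot contain exactly one $\sigma_{i+1}$. Together with its end letters, it would then read $\sigma_i u\sigma_{i+1}v\sigma_i$, where $u$ and $v$ commute with $\sigma_i$, and the substitution
\[
\sigma_i\, u\,\sigma_{i+1}\,v\,\sigma_i
= u\,\sigma_i\sigma_{i+1}\sigma_i\,v
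= u\,\sigma_{i+1}\sigma_i\sigma_{i+1}\,v
\]
would give a word for $L$ with larger index sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $b$ be the number of bigons of the chosen word. At most $a_{i-1}$ of the $a_i$ disjoint $i$--gaps contain a letter $\sigma_{i-1}$. By Lemma~\ref{lem:gap}, each of the others contains a bigon, so $a_i\leq a_{i-1}+b$. Since $a_0=0$, we get $a_i\leq ib$, and thus
\[
c(L)=a_1+\dots+a_{n-1}\leq \frac{n(n-1)}{2}\,b.
\]
Lemma~\ref{lem:twist} now yields
\[
\dalt(L)\leq\frac{c(L)-b}{2}\leq\left(\frac12-\frac{1}{n(n-1)}\right)c(L).\qedhere
\]
\end{proof}

\end{document}
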